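\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title[Bernoulli equilibrium states in Sobolev regularity]{Bernoulli equilibrium states for surface homeomorphisms of Sobolev class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a bi-Lipschitz homeomorphism of a closed surface. We show that if $Df$ and the potential $\Psi$ belong to $W^{1,2}$, then every ergodic equilibrium measure with positive entropy is Bernoulli up to a period. The map need not be $C^1$, and the potential need not be continuous. Neither hypothesis can be weakened to $W^{1,p}$ for a fixed $p<2$. If $Df\in W^{s,p}$ with $sp<2$, the conclusion holds for measures of Hausdorff dimension greater than $2-sp$, and it can fail in dimension exactly $2-sp$.
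\end{abstract}
\maketitle

\section{Statements}

Let $M$ be a closed Riemannian surface and $f:M\to M$ a bi-Lipschitz homeomorphism. We view $M$ inside a Euclidean space, so that $Df$ is a bounded matrix valued function, defined almost everywhere for the volume. The regularity of a function $u$ on $M$ will be measured by its \emph{index}
\[
\iota(u):=\sup\{sp:\ u\in W^{s,p}(M),\ 0<s\le 1,\ 1\le p<\infty\}\qquad(\sup\varnothing:=0),
\]
where $W^{s,p}$ is the Sobolev--Slobodeckij space. H\"older functions have infinite index. The index is at least $2$ on $W^{1,2}$, and at least $1$ for functions of bounded variation.

A \emph{potential} is an integrable function $\Psi$, whose value at every point $x$ is taken to be the upper limit, as $r\to0$, of its averages over the balls $B(x,r)$. An \emph{equilibrium measure} maximizes $h_\nu(f)+\int\Psi\,d\nu$ among the invariant probability measures $\nu$ with $\Psi\in L^1(\nu)$. The Hausdorff dimension $\dim\mu$ of a measure is the essential infimum of $\liminf_{r\to0}\log\mu(B(x,r))/\log r$. A measure is \emph{Bernoulli up to a period} if the system it defines is isomorphic to a Bernoulli scheme times a cyclic permutation of a finite set.

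\begin{thm}\label{main}
Suppose $\iota(\Psi)\ge2$, and let $\mu$ be an ergodic equilibrium measure of $\Psi$ with $h_\mu(f)>0$. If $\iota(Df)\ge2$, or more generally if
\[
\dim\mu>2-\iota(Df),
\]
then $\mu$ is Bernoulli up to a period.
\end{thm}

Sarig \cite{S1} proved this for $C^{1+\alpha}$ diffeomorphisms and H\"older potentials, where both indices are infinite. Index two allows maps which are not $C^1$, for example maps with singularities like $z\mapsto ze^{i\log\log(1/|z|)}$. It also allows discontinuous and unbounded potentials. The bounds in the theorem are optimal:

\begin{thm}\label{sharp}
Let $0<t<2$.
\begin{enumerate}
\item[(a)] There is a bi-Lipschitz homeomorphism $f$ of the sphere, with $Df\in W^{s,p}$ whenever $sp\le t$, which has an ergodic measure of maximal entropy $\mu$ such that $h_\mu(f)>0$, $\dim\mu=2-t$, and $\mu$ is not Bernoulli up to a period.
\item[(b)] There are a $C^\infty$ diffeomorphism of the sphere and a continuous potential, belonging to $W^{s,p}$ whenever $sp\le t$, with an ergodic equilibrium measure of positive entropy which is not Bernoulli up to a period.
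\end{enumerate}
\end{thm}

In higher dimension one has to exclude zero exponents, as the example in \cite[\S1]{S1} shows. With this assumption our proof works in every dimension, and does not require invertibility.

\begin{thm}\label{general}
Let $f$ be a Lipschitz map of a closed manifold of dimension $m$, and suppose $\iota(\Psi)\ge m$. Let $\mu$ be an ergodic equilibrium measure with $h_\mu(f)>0$ and $\dim\mu>m-\iota(Df)$; the second inequality is automatic if $\iota(Df)\ge m$. Then $f$ is differentiable $\mu$--a.e. If no Lyapunov exponent of $\mu$ is zero (the value $-\infty$ is allowed), then the natural extension of $\mu$ is Bernoulli up to a period.
\end{thm}

The Bernoulli property is due to Bowen \cite{Bo1} in the Axiom A case, and to Pesin \cite{P} and Ledrappier \cite{L2} for hyperbolic smooth and SRB measures. The proof in \cite{S1} uses the countable Markov partitions of \cite{S2}. These were later constructed in higher dimension by Ben Ovadia \cite{BO}, and for measures adapted to a singular set by Lima and Matheus \cite{LM} and by Araujo, Lima and Poletti \cite{ALP}. Daon \cite{Da} extended the symbolic part of \cite{S1} to Walters potentials. For smooth surface diffeomorphisms more is known about the period \cite{BCS} and the rate of mixing \cite{LY}. Buzzi \cite{Bu} treated measures of maximal entropy of piecewise affine surface homeomorphisms.

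The Markov partitions above are built by graph transforms, which need control of the oscillation of $Df$ on whole charts. We only have a Taylor expansion at the centre of a chart. This is enough to shadow pseudo-orbits, but it does not give uniqueness of the shadowing orbit, so we work without a coding. There are three steps:
\begin{enumerate}
\item {\bf Regularity at typical points:} Typical orbits approach the places where $Df$ or $\Psi$ oscillate only subexponentially fast.
\item {\bf Partition sums:} Shadowing and the maximality of $\mu$ give upper and lower bounds for partition sums, uniformly in the length.
\item {\bf Ornstein theory:} These bounds prevent the joint law of past and future from being singular to the product law. A theorem of Berbee then applies.
\end{enumerate}
The second step adapts Bowen's counting estimates \cite{Bo2} (see \cite{CT} for non-uniform versions) to Katok's shadowing of returns to a Pesin set \cite{K}. The passage from product estimates to the weak Bernoulli property goes back to Ledrappier \cite{L1}.

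\subsection*{Notation}
In \S\S\ref{one}--\ref{three}, $f$, $\Psi$ and $\mu$ are as in Theorem \ref{general}, $h:=h_\mu(f)<\infty$, and $L\ge e$ is a Lipschitz constant of $f$. The compact space of full orbits $x=(x_k)_{k\in\Z}$ is denoted by $X$, its shift by $T$, and the lift of $\mu$ again by $\mu$. Functions on $M$ are evaluated at $x_0$, and $\Psi_n:=\sum_{0\le k<n}\Psi\circ T^k$. A positive function $K$ on $X$ is \emph{tempered} if $\frac1k\log K(T^kx)\to0$ a.e.\ as $k\to\pm\infty$. The letter $C$ stands for constants which do not depend on points, scales or lengths.

\section{Step One: Regularity at typical points}\label{one}

\subsection{Exceptional sets}
For a function $u$ on $M$ and an integer $l\ge0$, let
\[
o_l(x):=\avg_{y,z\in B(x,e^{-l})}|u(y)-u(z)|,
\]
the average being taken with respect to the volume.

\begin{lem}\label{osc}
Let $\kappa>0$, and $u\in W^{s,p}$ with $sp>m-\kappa$. There are $\alpha\in(0,1]$ and sets $E_l$, each a union of at most $Ce^{\kappa l}$ closed balls of radius $e^{-l}$, such that
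$o_l\le C(e^{-\alpha l}+e^{\kappa l}1_{E_l})$.
\end{lem}

\begin{proof}
Membership in $W^{s,p}$ implies $\iint_{d(y,z)\le r}|u(y)-u(z)|^p\le Cr^{m+sp}$. Take a maximal $e^{-l}$--separated set $\{c_i\}$, and let $a_i$ be the average of $|u(y)-u(z)|^p$ over $y,z\in B(c_i,2e^{-l})$. These balls have bounded overlap, so $\sum a_i\le Ce^{(m-sp)l}$. If $d(x,c_i)\le e^{-l}$ then $o_l(x)\le Ca_i^{1/p}\le Ce^{\kappa l}$. Choose $\alpha$ with $m-sp+p\alpha\le\kappa$, and let $E_l$ be the union of the closed balls $B(c_i,e^{-l})$ with $a_i>e^{-p\alpha l}$.
\end{proof}

The averages of $u$ over two balls of radius at least $e^{-l-1}$ contained in $B(x,e^{-l})$ differ by at most $Co_l(x)$. So if $x$ lies in finitely many $E_l$, the averages over $B(x,r)$ converge as $r\to0$. Call the limit $u(x)$. Summing over scales, we get for two such points with $d(x,y)\le e^{-l-1}$
\begin{equation}\label{holder}
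|u(x)-u(y)|\le C\Bigl(e^{-\alpha l}+\sum_{l'\ge l}e^{\kappa l'}\bigl(1_{E_{l'}}(x)+1_{E_{l'}}(y)\bigr)\Bigr).
\end{equation}

\subsection{Slow recurrence}
We use the Brin--Katok formula \cite{BK}: at almost every point, the lower and upper exponential decay rates of the measure of the Bowen ball of length $n$ and radius $\delta$ tend to $h$ as $\delta\to0$. This Bowen ball contains $B(x,\delta L^{-n})$, so
\begin{equation}\label{posdim}
\dim\mu\ge h/\log L>0.
\end{equation}

\begin{lem}\label{slow}
Let $\chi>0$ and $0<\kappa<\chi\dim\mu$. Suppose that each set $E_l$ is covered by $Ce^{\kappa l}$ balls of radius $Ce^{-\chi l}$. Then for every $b>0$ and a.e.\ $x\in X$ there is $l_0$ such that $x_i\notin E_l$ whenever $l\ge l_0$ and $|i|\le bl$.
\end{lem}

\begin{proof}
We may assume that $E_l$ is a union of such closed balls. Choose $0<D<\dim\mu$ and $\eta>0$ with $D(\chi-\eta\log L)>\kappa$. There is a set $G\subset M$ of positive measure such that $\mu(G\cap B)\le Cr^D$ for every ball $B$ of radius $r$. The set
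$H_l:=G\cap\bigcup_{0\le j\le\eta l}f^j(E_l)$
has measure at most $C(l+1)e^{\kappa l}(L^{\eta l}e^{-\chi l})^D$, so $\sum l\mu(H_l)<\infty$. By the Borel--Cantelli lemma, for a.e.\ $x$ and all large $l$ we have $x_i\notin H_l$ for $|i|\le(b+\eta)l$. By the ergodic theorem, for all large $l$ and every $|i|\le bl$ there is $0\le j\le\eta l$ with $x_{i+j}\in G$. If $x_i$ were in $E_l$, then $x_{i+j}$ would be in $H_l$.
\end{proof}

\subsection{Taylor expansions and exponents}
The next statement is a dynamical form of pointwise differentiability in the sense of Calder\'on and Zygmund \cite{CZ}.

\begin{prop}\label{taylor}
The map $f$ is differentiable $\mu$--a.e., and there are $\alpha\in(0,1]$ and a tempered function $K\ge1$ such that for a.e.\ $x\in X$
\begin{equation}\label{tay}
\bigl|\exp_{x_1}^{-1}f(\exp_{x_0}v)-Df_{x_0}v\bigr|\le C|v|^{1+\alpha}\qquad(|v|\le1/K(x)).
\end{equation}
\end{prop}

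\begin{proof}
Choose $\max\{0,m-\iota(Df)\}<\kappa<\dim\mu$. Lemma \ref{osc}, applied to $u=Df$, gives sets $E_l$ and an exponent $\alpha'$. Let $l(x)$ be the least integer such that $x_0\notin E_l$ for all $l\ge l(x)$. Lemma \ref{slow}, with $\chi=1$ and $b$ arbitrarily large, shows that $e^{l(x)}$ is finite a.e.\ and tempered.

Let $A$ be the limit of the averages of $Df$ around $x_0$. For $l\ge l(x)$, the average of $|Df-A|$ over $B(x_0,e^{-l})$ is at most $Ce^{-\alpha'l}$. Since $Df$ is bounded, the same is true of $|Df-A|^{2m}$. Morrey's inequality for $v\mapsto f(\exp_{x_0}v)-Av$ now gives
\[
|f(\exp_{x_0}v)-f(x_0)-Av|\le Ce^{-l(1+\alpha'/2m)}\qquad(|v|\le e^{-l}).
\]
This proves \eqref{tay} with $\alpha=\alpha'/2m$ and $K=Ce^{l(x)}$.
\end{proof}

Ruelle's inequality is usually stated for $C^1$ maps, so we prove the case we need.

\begin{lem}\label{ruelle}
The largest exponent of $\mu$ is positive. If $f$ is a bi-Lipschitz homeomorphism, then the smallest exponent is negative.
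\end{lem}

\begin{proof}
Suppose that no exponent is positive, and fix $\varepsilon>0$. For a.e.\ $x$ there is $c$ such that $\|Df^j_{x_k}\|\le ce^{\varepsilon(j+k)}$ and $K(T^kx)\le ce^{\varepsilon k}$ for all $j,k\ge0$. Let $r_n:=e^{-3\varepsilon n/\alpha}$, $|v_0|\le r_n$, and $v_k:=\exp_{x_k}^{-1}f^k(\exp_{x_0}v_0)$. As long as \eqref{tay} applies and $k\le n$,
\[
|v_k|\le ce^{\varepsilon n}\Bigl(r_n+C\sum_{i<k}|v_i|^{1+\alpha}\Bigr).
\]
For large $n$, induction gives $|v_k|\le2ce^{\varepsilon n}r_n\le1/K(T^kx)$ for all $k\le n$. So a Bowen ball of fixed radius and large length $n$ contains $B(x_0,r_n)$. The upper pointwise dimension of $\mu$ is at most $m$ a.e., hence $h\le3m\varepsilon/\alpha$. As $\varepsilon$ is arbitrary, this contradicts $h>0$.

If $f$ is bi-Lipschitz, then $Df_{x_0}^{-1}$ is bounded and \eqref{tay} implies the same kind of estimate for $f^{-1}$. The argument then applies to $f^{-1}$.
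\end{proof}

By \eqref{posdim} and Lemma \ref{ruelle}, Theorem \ref{main} is a case of Theorem \ref{general}. From now on we assume that no exponent is zero.

\section{Step Two: Partition sums}\label{two}

Subtracting a constant from $\Psi$, we arrange that $\int\Psi\,d\mu=-h$. Then
\begin{equation}\label{max}
h_\nu(T)+\int\Psi\,d\nu\le0\quad\text{for every invariant $\nu$ on $X$ with $\Psi\in L^1(\nu)$.}
\end{equation}

\subsection{Charts and a good set}\label{good}
Give $\R^m=\R^{m_u}\times\R^{m_s}$ the norm $|v|=\max\{|v^u|,|v^s|\}$, where $m_u$ is the number of positive exponents. The Oseledets--Pesin reduction provides $\theta\in(0,1)$ and a measurable family of linear isomorphisms $\Gamma_x:\R^m\to T_{x_0}M$ such that $\|\Gamma_x\|\le1$, $\|\Gamma_x^{-1}\|$ is tempered, and
\[
D_x:=\Gamma_{Tx}^{-1}Df_{x_0}\Gamma_x=D_x^u\times D_x^s,\qquad\|(D^u_x)^{-1}\|\le\theta,\quad\|D_x^s\|\le\theta .
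\]
See \cite{BP}. When $Df$ is not invertible, the same construction applies to the tempered splitting of \cite{DF}. Put
\[
\Phi_x(v):=\exp_{x_0}(\Gamma_xv),\qquad\gamma:=(1-\theta)/3,\qquad e^{-\chi}:=\theta+2\gamma .
\]
By Proposition \ref{taylor} there is a tempered $N(x)\ge\max\{1,\|\Gamma_x^{-1}\|\}$ such that
\begin{equation}\label{chart}
|\Phi_{Tx}^{-1}f\Phi_x(v)-D_xv|\le\gamma|v|\qquad(|v|\le1/N(x)).
\end{equation}
Replacing $N$ by $\sup_ke^{-\chi|k|/2}N\circ T^k$, we also have $N(T^kx)\le e^{\chi|k|/2}N(x)$.

Now choose, in this order:
\begin{itemize}
\item $N_0$ with $\mu(N\le N_0)>0$, and $\rho$ less than half the injectivity radius;
\item $\delta>0$ with $6\delta N_0^2\le e^{-1}$ and $6L\delta\le\rho$;
\item an integer $R\ge5\log L+\chi+\log(2/\delta)$, and $b:=2R/\chi+2$;
\item $\kappa>0$ with $\kappa R<\min\{h/8,\chi\dim\mu\}$;
\item the sets $E_l$ which Lemma \ref{osc} associates to $\Psi$ and $\kappa$.
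\end{itemize}
The last choice is possible because $\iota(\Psi)\ge m$. For $a\ge1$, let $E'_a$ be the closed $e^{-\chi a}$--neighbourhood of the union of the sets $f^i(E_l)$ with $0\le i\le2a$ and $\lfloor l/R\rfloor=a$. It is covered by $Cae^{\kappa Ra}$ balls of radius $2e^{-\chi a}$, so Lemma \ref{slow} applies to it.

We fix a set $\Lambda\subset X$ of positive measure, consisting of typical orbits, and constants $a_0\ge1$ and $C_0$, such that for all $x,x'\in\Lambda$:
\begin{enumerate}
\item[($\Lambda1$)] $N(x)\le N_0$;
\item[($\Lambda2$)] $x_i\notin E'_a$ whenever $a\ge a_0$ and $|i|\le ba$;
\item[($\Lambda3$)] $\Psi_n(x)\le C_0-nh/2$ for all $n\ge1$;
\item[($\Lambda4$)] $d(x_0,x'_0)<\rho$, and $|\Phi_x^{-1}(y)-\Phi_{x'}^{-1}(y)|\le\gamma\delta e^{-\chi}$ if $d(y,x_0)\le\rho$.
\end{enumerate}
Property ($\Lambda3$) comes from the ergodic theorem. For ($\Lambda4$) it is enough to confine the pair $(x_0,\Gamma_x)$ to a small set.

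\subsection{Shadowing}
Given $n\ge1$, write $\Lambda_n:=\Lambda\cap T^{-n}\Lambda$, $j(k):=\dist(k,n\Z)$, and
\[
d_n(x,y):=\max_{0\le k<n}e^{\chi j(k)}d(x_k,y_k).
\]

\begin{lem}\label{shadow}
{\rm(a)} For every sequence $(w^i)_{i\in\Z}$ in $\Lambda_n$ there is $y\in X$ such that $d_n(T^{in}y,w^i)\le\delta$ for all $i$.

{\rm(b)} Let $x,y\in X$ and $\varnothing\ne J\subset\{k:T^kx\in\Lambda\}$. If $d(x_k,y_k)\le6\delta e^{-\chi\dist(k,J)}$ for all $k$, then $x=y$.
\end{lem}

\begin{proof}
(a) Let $z^k:=T^{k-in}w^i$ for $in\le k<(i+1)n$, and $r_k:=\delta e^{-\chi j(k)}$. By ($\Lambda1$), $r_k\le1/N(z^k)$. For $|v|\le r_k$ write
\[
\Phi_{z^{k+1}}^{-1}f\Phi_{z^k}(v)=D_{z^k}v+\epsilon_k(v).
\]
The function $\epsilon_k$ is continuous, and $|\epsilon_k|\le2\gamma r_k$. This follows from \eqref{chart}, together with ($\Lambda4$) when $n$ divides $k+1$. Define a map $(v_k)\mapsto(\bar v_k)$ on the compact convex set $\prod_k\{|v|\le r_k\}$ by
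\[
\bar v_{k+1}^s=D^s_{z^k}v_k^s+\epsilon_k^s(v_k),\qquad
\bar v_k^u=(D^u_{z^k})^{-1}\bigl(v_{k+1}^u-\epsilon_k^u(v_k)\bigr).
\]
We have $|\bar v^s_{k+1}|\le(\theta+2\gamma)r_k\le r_{k+1}$ and $|\bar v_k^u|\le\theta(e^\chi+2\gamma)r_k\le r_k$. So this is a continuous map of the set to itself, and the Schauder--Tychonoff theorem gives a fixed point. Then $y_k:=\Phi_{z^k}(v_k)$ is the required orbit.

(b) Let $v_k:=\Phi_{T^kx}^{-1}(y_k)$. Since $N(T^kx)\le N_0e^{\chi\dist(k,J)/2}$ and $6\delta N_0^2\le1$, we have $|v_k|\le1/N(T^kx)$. Put $S:=\sup|v_k|\le1$. By \eqref{chart}, $|v^s_{k+1}|\le(\theta+\gamma)S$ and $|v^u_k|\le\theta(1+\gamma)S$. So $S\le(\theta+\gamma)S$, whence $S=0$.
\end{proof}

\subsection{The upper bound}
Call $(k,l)$ \emph{admissible} if $0\le k<n$ and $l\ge\lfloor\chi j(k)\rfloor$, and call $a=\lfloor l/R\rfloor$ its \emph{depth}. If $a\ge1$, then
\begin{equation}\label{depth}
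j(k)\le R(a+1)/\chi\le(b-2)a .
\end{equation}
Let $\Delta_n(y):=\sum e^{\kappa l}1_{E_l}(y_k)$, summed over the admissible pairs. By \eqref{holder},
\begin{equation}\label{dist}
\sum_{0\le k<n}|\Psi(x_k)-\Psi(y_k)|\le C\bigl(1+\Delta_n(x)+\Delta_n(y)\bigr)\quad\text{if }d_n(x,y)\le6\delta
\end{equation}
and the right side is finite. The pairs of depth less than $a_0$ contribute at most $C$ to $\Delta_n$, at any point. At a point of $\Lambda_n$ the other pairs contribute nothing, by \eqref{depth} and ($\Lambda2$). So $\Delta_n\le C$ on $\Lambda_n$.

\begin{prop}\label{upper}
For every $n$ there are a finite measurable partition $\mathcal A_n$ of $\Lambda_n$ into sets of $d_n$--diameter at most $6\delta$, and numbers $q(A)>0$, such that
\[
\sum_{A\in\mathcal A_n}q(A)\le1,\qquad|\log q(A)-\Psi_n(x)|\le C\quad(x\in A\in\mathcal A_n).
\]
\end{prop}

\begin{proof}
Let $F$ be a maximal subset of $\Lambda_n$ whose points are at $d_n$--distance more than $3\delta$ from each other. It is finite. Form $\mathcal A_n$ by assigning each point of $\Lambda_n$ to a nearest point of $F$. In view of \eqref{dist}, it suffices to show that $Z:=\sum_{w\in F}e^{\Psi_n(w)}$ is bounded independently of $n$. We may assume that $Z\ge e^{C_0}$. Then by ($\Lambda3$)
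\[
\pi_w:=e^{\Psi_n(w)}/Z\le e^{-nh/2}.
\]

Let $Y\subset F^\Z\times X$ be the set of pairs $((w^i),y)$ with $d_n(T^{in}y,w^i)\le\delta$ for all $i$. It is compact, and invariant under the product of the shift and $T^n$. It projects onto $F^\Z$ by Lemma \ref{shadow}(a), and injectively into $X$ by the choice of $F$. Lift the Bernoulli measure with weights $\pi_w$ to an invariant measure $\widehat\nu$ on $Y$. We claim that
\begin{equation}\label{claim}
\int\Delta_n(y)\,d\widehat\nu\le C.
\end{equation}
Consider an admissible pair $(k,l)$ of depth $a\ge a_0$.

\medskip\noindent{\em Case 1: $a\le n/2$.}
There is $k'\in[k,k+2a]$ with $j(k')\ge a$, and \eqref{depth} gives $j(k')\le ba$. The point $y_{k'}$ is within $e^{-\chi a}$ of a point $x_i$, where $x\in\Lambda$ is some $w^{i'}$ or $T^nw^{i'}$, and $|i|=j(k')$. If $y_k\in E_l$ then $x_i\in E'_a$, contrary to ($\Lambda2$). So this pair contributes nothing.

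\medskip\noindent{\em Case 2: $a>n/2$.}
Suppose that $y$ and $y'$ come from points of $Y$, and that $y_k$ and $y'_k$ lie in the same ball of radius $e^{-l}$. For $k\le k'\le5a$,
\[
d(y_{k'},y'_{k'})\le2L^{5a}e^{-Ra}\le\delta e^{-\chi a}\le\delta e^{-\chi n/2}.
\]
Since $a+2n\le5a$, it follows that $d_n(T^{in}y,T^{in}y')\le\delta$ for $1\le i\le\lceil a/n\rceil$. So $y$ and $y'$ have the same $w^i$ for these $i$. The probability that $y_k$ lies in a given ball of radius $e^{-l}$ is therefore at most $e^{-ha/2}$, and $\widehat\nu(y_k\in E_l)\le Ce^{\kappa l-ha/2}$. There are at most $nR\le2aR$ pairs of depth $a$. Altogether the pairs in this case contribute at most $C\sum_aae^{2\kappa Ra-ha/2}<\infty$ to the integral. This proves \eqref{claim}.

\medskip
Let $\nu'$ be the projection of $\widehat\nu$ to $X$, and $\nu:=\frac1n\sum_{0\le k<n}\nu'\circ T^{-k}$. By \eqref{dist} and \eqref{claim}, $\Psi\in L^1(\nu)$ and $n\int\Psi\,d\nu\ge\sum\pi_w\Psi_n(w)-C$. By the injectivity of the projection, $nh_\nu(T)=h_{\nu'}(T^n)\ge-\sum\pi_w\log\pi_w$. Adding these inequalities and using \eqref{max}, we get $0\ge\log Z-C$.
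\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
Let $\varnothing\neq\mathcal I\subset\mathcal A_{n_1}\times\mathcal A_{n_2}$, and put
\[
E:=\bigcup_{(A,A')\in\mathcal I}A\cap T^{-n_1}A',\qquad W:=\sum_{(A,A')\in\mathcal I}q(A)q(A').
\]
Then $\mu(E)\log(1/W)\le C$, where $C$ does not depend on $n_1$, $n_2$ or $\mathcal I$.
\end{prop}

\begin{proof}
Let $n:=n_1+n_2$, let $r$ be the first return time of $T^n$ to $\Lambda$, and let $T_\Lambda:=T^{nr}$ be the induced map, with the measure $\mu_\Lambda:=\mu(\cdot|\Lambda)$. The map $T^n$ has finitely many ergodic components, which $T$ permutes cyclically. On each of them the entropy is $nh$ and the mean of $\Psi_n$ is $-nh$. Let $X'$ be the union of the components which meet $\Lambda$ in positive measure. The formulas of Abramov and Kac give
\begin{equation}\label{kac}
\mu(\Lambda)h_{\mu_\Lambda}(T_\Lambda)=nh\mu(X')=-\int_\Lambda\Psi_{nr}\,d\mu,\qquad\int_\Lambda r\,d\mu\le1.
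\end{equation}

Note that $r=1$ on $E$. Define a countable partition $\mathcal P$ of $\Lambda$, with weights on its atoms, as follows:
\begin{itemize}
\item for $(A,A')\in\mathcal I$, the set $A\cap T^{-n_1}A'$ has weight $q(A)q(A')/(2W)$;
\item for $i\ge1$ and $A\in\mathcal A_{in}$, the set $(A\cap\{r=i\})\setminus E$ has weight $2^{-i-1}q(A)$.
\end{itemize}
The total weight is at most $1$. The weight $\varpi(x)$ of the atom containing $x$ satisfies
\[
-\log\varpi\le-\Psi_{nr}+Cr+1_E\log W .
\]

Two points with the same $(\mathcal P,T_\Lambda)$--name satisfy the assumption of Lemma \ref{shadow}(b). Here $J$ consists of their common return times to $\Lambda$ in $n\Z$, and of the times $n_1$ after those returns which fall in $E$. So $\mathcal P$ is a generator, and
\[
\mu(\Lambda)h_{\mu_\Lambda}(T_\Lambda)\le\mu(\Lambda)H_{\mu_\Lambda}(\mathcal P)\le-\int_\Lambda\log\varpi\,d\mu\le-\int_\Lambda\Psi_{nr}\,d\mu+C+\mu(E)\log W.
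\]
The proposition follows from \eqref{kac}.
\end{proof}

\section{Step Three: Ornstein theory}\label{three}

\subsection{Past and future are not singular}

\begin{lem}\label{overlap}
There is $c_0>0$ such that, for some arbitrarily large $n_1$ and $n_2$,
\[
\sum_{A\in\mathcal A_{n_1}}\sum_{A'\in\mathcal A_{n_2}}\min\{\mu(A\cap T^{-n_1}A'),\,\mu(A)\mu(A')\}\ge c_0 .
\]
\end{lem}

\begin{proof}
Write $\mu_{AA'}:=\mu(A\cap T^{-n_1}A')$. Two applications of the ergodic theorem give arbitrarily large $n_1,n_2$ with
\[
\sum\mu_{AA'}=\mu(\Lambda\cap T^{-n_1}\Lambda\cap T^{-n_1-n_2}\Lambda)\ge c:=\mu(\Lambda)^3/4 .
\]
Let $0<\tau<1$. Discard the pairs with $\mu(A)<\tau q(A)$ or $\mu(A')<\tau q(A')$. Their total mass is at most $2\tau$. Discard also the pairs with $q(A)q(A')<\tau\mu_{AA'}$. For this collection $W\le\tau$, so its mass is at most $C/\log(1/\tau)$ by Proposition \ref{lower}. Fix $\tau$ so small that the remaining pairs have mass at least $c/2$. Each of them satisfies $\mu(A)\mu(A')\ge\tau^3\mu_{AA'}$, so $c_0:=\tau^3c/2$ works.
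\end{proof}

\subsection{The Bernoulli property}
For a finite partition $\mathcal Q$ let $\mathcal Q_a^b:=\bigvee_{k=a}^bT^{-k}\mathcal Q$, and
\[
\beta(g):=\sup_n\frac12\sum_{P\in\mathcal Q_{-n}^0}\ \sum_{P'\in\mathcal Q_g^{g+n}}|\mu(P\cap P')-\mu(P)\mu(P')|.
\]
The expression under the supremum equals $1-\sum\min\{\mu(P\cap P'),\mu(P)\mu(P')\}$, and it increases when the two partitions are refined. The partition $\mathcal Q$ is \emph{weak Bernoulli} if $\beta(g)\to0$.

\begin{thm}[Berbee \cite{Be}; see also {\cite[\S4]{Br}}]\label{berbee}
If $T$ is ergodic, then $\beta(g)$ decreases to $1-1/p$ for some $p\in\{1,2,\dots,\infty\}$. If $p<\infty$, then the factor generated by $\mathcal Q$ contains a $T^p$--invariant set $X_0$ such that $X_0,\dots,T^{p-1}X_0$ partition the space, and $\mathcal Q_0^{p-1}$ is weak Bernoulli for $T^p$ on $(X_0,\mu(\cdot|X_0))$.
\end{thm}

\subsection*{Proof of Theorem \ref{general}}
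For every $c\in M$ and Lebesgue almost every $\varrho>0$,
\begin{equation}\label{thin}
\sum_{k\ge0}\mu\{y:|d(y,c)-\varrho|\le e^{-\chi k}\}<\infty,
\end{equation}
because the integral of the sum with respect to $\varrho$ is finite. Choose a countable base of the topology made of balls $B(c,\varrho)$ with this property. Let $\mathcal Q^{(i)}$ be the partition generated by the first $i$ of them, lifted to $X$. The factors generated by the $\mathcal Q^{(i)}$ increase to the full $\sigma$--algebra.

Fix $\mathcal Q=\mathcal Q^{(i)}$ and $g\ge1$. For $n>2g$, call $A\in\mathcal A_n$ \emph{bad} if it is not contained in an atom of $\mathcal Q_g^{n-g}$. If $A$ is bad, then for each $x\in A$ there is $k\in[g,n-g]$ such that $x_k$ is within $e^{-\chi j(k)}$ of a point in a different atom of $\mathcal Q$. By \eqref{thin}, the bad sets have total measure at most $\varepsilon_g$, where $\varepsilon_g$ is independent of $n$ and tends to zero as $g\to\infty$.

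Remove from the sum in Lemma \ref{overlap} the pairs in which $A$ or $A'$ is bad, and group the others by the atoms which contain them. This gives
\[
\sum_{P\in\mathcal Q_g^{n_1-g}}\ \sum_{P'\in\mathcal Q_{n_1+g}^{n_1+n_2-g}}\min\{\mu(P\cap P'),\mu(P)\mu(P')\}\ge c_0-2\varepsilon_g .
\]
Since $n_1$ and $n_2$ are arbitrarily large, $\beta(2g)\le1-c_0+2\varepsilon_g$. So the period $p_i$ given by Theorem \ref{berbee} is at most $1/c_0$. Notice that this bound does not depend on $i$.

Weak Bernoulli partitions generate Bernoulli factors \cite{FO}. Hence the eigenvalues of the $i$--th factor are exactly the roots of unity of order dividing $p_i$, and $p_i$ divides $p_{i+1}$. So $p_i$ equals some fixed $p$ for all large $i$. For these $i$ the cyclic partition does not depend on $i$, as it is generated by an eigenfunction with eigenvalue $e^{2\pi\sqrt{-1}/p}$.

On an atom $X_0$ of this partition, $T^p$ is generated by an increasing sequence of Bernoulli factors. It is therefore Bernoulli \cite{O}. An ergodic automorphism which permutes $p$ sets cyclically, and whose $p$--th power is Bernoulli on one of them, is Bernoulli up to a period (\cite{ASS}, see \cite[\S4]{S1}). This proves Theorem \ref{general}, and with it Theorem \ref{main}.\hfill$\Box$

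\section{The thresholds are sharp}

To prove Theorem \ref{sharp}(a) we add small folds to a horseshoe. They create entropy near the orbits which follow a Toeplitz sequence, so they play the role of the freezing potentials of Bruin and Leplaideur \cite{BL}. We read points as tapes, in the manner of Moore \cite{Mo}.

\subsection{The Toeplitz sequence}
Let $v$ be the $2$--adic valuation, and $z_i:=v(i)\bmod2$ for $i\ge1$. The subwords of $z$ are called \emph{legal}. We need two facts.
\begin{enumerate}
\item[(Z1)] If $z_{i+l}=z_{i'+l}$ for $2^{j+2}$ consecutive $l$, then $i\equiv i'\pmod{2^{j+1}}$.
\item[(Z2)] There are at most $4\ell$ legal words of length $\ell$.
\end{enumerate}
For (Z1), suppose that $a:=v(i-i')\le j$. One of the given $l$ has $v(i+l)=a+1$, and then $v(i'+l)=a$, so the letters differ. For (Z2), take $\ell\le2^a<2\ell$. A legal word is determined by its position modulo $2^a$ and by at most one of its letters.

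Put $k_j:=4^{j+2}$ for $j\ge0$. A \emph{$j$--word} is a word $z_{i-k_j-1}\cdots z_{i+k_j}$ with $v(i)=j$ and $i>k_j+1$. Its \emph{centre} is the position of $z_i$.

\subsection{The map}
Fix a large odd integer $N$, and let $\theta:=N^{-2/(2-t)}$. We require $3\theta<1/N$ and $\sum_{\ell\ge1}4\ell N^{-\sqrt\ell}\le\frac12$. Let $I=[-1,1]$ and $Q=I^2$. Choose affine maps $\tau_0,\tau_1$ and $\psi_0,\dots,\psi_{N-1}$ from $I$ into its interior, with slopes $\tau_a'=(-1)^a/3$ and $\psi_d'=(-1)^d3\theta$. In each family the images are to be disjoint, and ordered from left to right.

Let $f_0$ be Smale's horseshoe diffeomorphism of the sphere, with
\[
f_0(\tau_a\psi_0x,\,y)=(x,\,\tau_a\psi_0y)\qquad(a=0,1;\ x,y\in I).
\]
The other points of $Q$ leave $Q$. Every orbit which does not always stay in $Q$ tends to the sink or to the source in one of the time directions, without passing through $Q$ again.

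At time $n$ we read $(x,y)\in Q$ as a tape with cells indexed by $\Z$. If
\[
x\in\tau_{a_n}\psi_{d_n}\tau_{a_{n+1}}\psi_{d_{n+1}}\cdots(I),\qquad y\in\tau_{a_{n-1}}\psi_{d_{n-1}}\tau_{a_{n-2}}\psi_{d_{n-2}}\cdots(I),
\]
we say that cell $i$ holds the \emph{letter} $a_i$ and the \emph{digit} $d_i$. These expansions may break off after finitely many symbols. A point stays in $Q$ under $f_0$ exactly when cell $n$ holds the digit $0$, and then $f_0$ moves this cell from the right half of the tape to the left half.

A \emph{square of level $j$} is the set of points obtained by prescribing, at time $0$:
\begin{itemize}
\item the letters in the cells $-k_j-1,\dots,k_j$, which must form a $j$--word;
\item the digits in the cells $-k_j,\dots,k_j-1$, which must be $0$ in the cells $i\ge0$ divisible by $2^j$.
\end{itemize}
By (Z1) the squares of all levels are pairwise disjoint. Each square $S$ is the image of $Q$ under a similarity $\Theta_S$, given by the corresponding compositions of the maps $\tau_a$ and $\psi_d$. Its side is less than $2\theta^{k_j}$, and $f_0$ is affine on it. By (Z2) there are at most $Ck_jN^{2k_j-k_j/2^j}$ squares of level $j$. Since $\theta^{2-t}=N^{-2}$,
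\begin{equation}\label{sum}
\sum_S\operatorname{side}(S)^{2-t}\le C\sum_jk_jN^{-k_j/2^j}<\infty .
\end{equation}

Let $g_0$ be a smooth diffeomorphism of $Q$, equal to the identity near the boundary, which bends the strip $I\times\psi_0I$ into a snake crossing the strip $\psi_0I\times I$ exactly $N$ times. We choose it so that the crossings are the squares $\psi_0I\times\psi_dI$, and
\begin{equation}\label{swap}
g_0(\psi_dx,\psi_0y)=(\psi_0x,\psi_dy)\qquad(0\le d<N;\ x,y\in I).
\end{equation}
This is possible because $N$ is odd and the slopes alternate in sign. Define $g:=\Theta_Sg_0\Theta_S^{-1}$ on each square $S$, $g:=\mathrm{id}$ elsewhere, and
\[
f:=f_0\circ g .
\]

The map $f$ is a bi-Lipschitz homeomorphism. The difference $Df-Df_0$ is a sum of smooth functions $u_S$ with disjoint supports. By scaling, the $p$--th power of the $W^{s,p}$ seminorm of $u_S$ is at most $C\operatorname{side}(S)^{2-sp}$. The $p$--th power of the seminorm of the sum is at most $2^{p-1}$ times the sum of these quantities, since two points meet at most two supports. So \eqref{sum} shows that $Df\in W^{s,p}$ whenever $sp\le t$.

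\subsection{The entropy}
Every invariant measure of $f$ is carried by the sink, the source, and the set $\Omega$ of points whose full orbit stays in $Q$. An orbit has an \emph{event of level $j$} at time $n$ if it is then in a square $S$ of level $j$. The cells $n-k_j-1$ and $n+k_j$ are the \emph{ends} of the event. An event does not affect the cells between its ends, nor the letters at its ends.

The event is \emph{clean} if its left end holds the digit $0$ before $g$ acts, and its right end holds the digit $0$ afterwards. A clean event is described by \eqref{swap}. It exchanges the digits at its two ends, and changes nothing else.

\begin{lem}
All events along orbits in $\Omega$ are clean.
\end{lem}

\begin{proof}
Consider an event of level $j$ at time $n$, and assume that all events of lower level are clean. Cell $n+k_j$ must hold the digit $0$ when $f_0$ moves it at time $n+k_j$. So for the right end it is enough to show that no event at a time $n'\in(n,n+k_j]$ affects this cell.

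An event of level at least $j$ has its right end beyond $n+k_j$. An event of level $j'<j$ is clean, so it matters only if $n'+k_{j'}=n+k_j$. In that case the letters in the cells $n',\dots,n'+2^{j'+2}-1$ have not changed since time $n$. They belong both to a $j$--word centred at $n$ and to a $j'$--word centred at $n'$. By (Z1), $v(n'-n)=j'$. But $n'-n=k_j-k_{j'}$ is divisible by $2^{j'+1}$, a contradiction.

The left end held the digit $0$ when it was moved to the left half, at time $n-k_j-1$. An event at a time $n'\in[n-k_j,n)$ can affect it only if its level is $j'<j$ and $n'-k_{j'}=n-k_j$. This is excluded in the same way, using the cells $n'-2^{j'+2},\dots,n'-1$.
\end{proof}

It follows that points of $\Omega$ have infinite expansions, and that letters never change. Let $a_n$ be the letter in cell $n$. Let $e_n$ be the digit carried to the left by the event at time $n$, with $e_n=0$ if there is no event. Then
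\begin{equation}\label{rule}
e_n=0\quad\text{unless the sequence $a$ has a $j$--word centred at $n$, for some $j$.}
\end{equation}
A non-zero digit in the right half must be removed by a later event. A non-zero digit in the left half was put there by an earlier one. The sequence $a$ determines the ends of these events. So $(a,e)$ determines the point, and it suffices to bound the entropy of the set of sequences satisfying \eqref{rule}.

Cut a binary word of length $n$ into legal blocks, taking each time the longest possible one. Let $w$ be a block other than the last, and $\ell$ its length. We claim that \eqref{rule} forces $e$ to vanish on a set of at least $\sqrt\ell$ positions in $w$, which depends only on $w$.

The block $w$ together with the next letter is illegal. So a $j$--word can be centred in $w$ only if $k_j<\ell$. This proves the claim for $\ell\le k_0=16$. Otherwise let $J$ be maximal with $k_J<\ell$, and write $w=z_{i+1}\cdots z_{i+\ell}$. By (Z1), no $j$--word with $j\le J$ is centred at a position $l\le\ell-2^{J+2}$ such that $2^{J+1}$ divides $i+l$. There are at least $\ell/2^{J+1}-3\ge2\sqrt\ell-3\ge\sqrt\ell$ such positions, as claimed.

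By (Z2), the number of words of length $n$ in the sequences $(a,e)$ is at most
\[
N^n\cdot4n\sum_{r\ge0}\Bigl(\sum_{\ell\ge1}4\ell N^{-\sqrt\ell}\Bigr)^r\le8nN^n .
\]
Thus every invariant measure of $f$ has entropy at most $\log N$.

\subsection*{Proof of Theorem \ref{sharp}(a)}
Let $\xi\in\Z_2\setminus\Z$ be a $2$--adic integer and $e\in\{0,\dots,N-1\}^\Z$. Write $k(i):=k_{v(\xi+i)}$, and note that $k(i\pm k(i))=k(i)$. Let $\zeta(\xi,e)$ be the point whose cell $i$, at time $0$, holds the letter $v(\xi+i)\bmod2$ and the digit
\[
\begin{cases}
e_{i-k(i)}&\text{if }i-k(i)\ge0,\\
e_{i+1+k(i+1)}&\text{if }i+1+k(i+1)<0,\\
0&\text{otherwise.}
\end{cases}
\]
Put $j=v(\xi)$. If $0\le i<k_j$ and $2^j$ divides $i$, then $k(i)\ge k_j$, so cell $i$ holds $0$. Hence the point lies in a square of level $j$. The right end holds $e_0$ and the left end holds $0$. By \eqref{swap},
\[
f(\zeta(\xi,e))=\zeta(\xi+1,\sigma e),
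\]
where $\sigma$ is the shift. The map $\zeta$ is injective, because the orbit determines $e$, and its letters determine $\xi$ by (Z1).

Let $\mu$ be the image under $\zeta$ of Haar measure times the uniform Bernoulli measure. It is ergodic with entropy $\log N$, so it is a measure of maximal entropy. It has the dyadic odometer as a factor, and therefore infinitely many eigenvalues. So it is not Bernoulli up to a period.

It remains to find $\dim\mu$. The sets obtained by prescribing the cells $-n,\dots,n-1$ are at distance at least $c\theta^n$ from each other, for some $c>0$. Fix $J$. For every $\xi$, at least $2n(1-2^{-J-1})-C_J$ of these cells hold distinct coordinates of $e$. So every ball of radius $c\theta^n/3$ has measure at most $N^{C_J-2n(1-2^{-J-1})}$. As $J$ is arbitrary,
\[
\dim\mu\ge\frac{2\log N}{\log(1/\theta)}=2-t .
\]
Equality holds, since otherwise Theorem \ref{main} would apply to $\mu$ with $\Psi\equiv0$.\hfill$\Box$

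\subsection*{Proof of Theorem \ref{sharp}(b)}
Take a smooth horseshoe map of the sphere with two affine branches, with contraction $\theta$ and expansion $1/\theta$, where $4\theta^{2-t}<1$. By Krieger's generator theorem the horseshoe carries an ergodic measure $\mu$ of positive entropy which has an irrational rotation as a factor. Every ergodic measure of a full shift is an equilibrium measure of some continuous function \cite{IP}. Let $\varphi\ge0$ be such a function for $\mu$.

Write $\varphi=\sum_k\varphi_k$, where $\sum\|\varphi_k\|_\infty<\infty$ and $\varphi_k$ is constant on each of the $4^k$ squares of generation $k$. These squares have side and mutual distance at least a constant times $\theta^k$. Extend $\varphi_k$ to the sphere using rescaled bump functions with disjoint supports close to these squares. If $sp\le t$, the extension has $W^{s,p}$ norm at most $C(4\theta^{2-t})^{k/p}$.

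The sum $\Psi$ of the extensions is continuous and belongs to $W^{s,p}$. It equals $\varphi$ on the horseshoe, and vanishes at the sink and the source. So $\mu$ is an equilibrium measure of $\Psi$.\hfill$\Box$

\section{Concluding remarks}

\subsection{Critical points and singular curves}
Theorem \ref{general} applies to every $C^{1+\alpha}$ map and every H\"older potential. In contrast with \cite{ALP}, nothing is assumed about the critical set, or about the rate at which orbits approach it. The reason is that Lemma \ref{shadow} inverts the derivative only in the unstable direction.

If $f$ is a bi-Lipschitz surface homeomorphism whose derivative has bounded variation, then Theorem \ref{main} applies to equilibrium measures of positive entropy and dimension greater than one. This includes piecewise $C^2$ homeomorphisms with finitely many smooth singular curves. The case $t=1$ of Theorem \ref{sharp}(a) shows that the bound cannot be lowered for derivatives of bounded variation.

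\subsection{What is not proved}
We make no claim about the existence of equilibrium measures. The homeomorphism in Theorem \ref{sharp}(a) is not $C^1$, and we do not know whether the threshold $2-\iota(Df)$ remains sharp among $C^1$ diffeomorphisms.

For potentials of index less than two, it is natural to expect the conclusion of Theorem \ref{main} when in addition $\dim\mu>2-\iota(\Psi)$. We have not proved this. Our argument needs $\iota(\Psi)>2-\kappa$, where $\kappa$ is the small constant of \S\ref{good}, which depends on $f$ and $\mu$.

\begin{thebibliography}{BCS}
\bibitem[ASS]{ASS} R. Adler, P. Shields, M. Smorodinsky, \emph{Irreducible Markov shifts}, Ann. Math. Statist. 43 (1972).
\bibitem[ALP]{ALP} E. Araujo, Y. Lima, M. Poletti, \emph{Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension}, Mem. Amer. Math. Soc. 301 (2024), no. 1511.
\bibitem[BP]{BP} L. Barreira, Ya. Pesin, \emph{Nonuniform hyperbolicity}, Cambridge Univ. Press, 2007.
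\bibitem[BO]{BO} S. Ben Ovadia, \emph{Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds}, J. Mod. Dyn. 13 (2018).
\bibitem[Be]{Be} H. Berbee, \emph{Periodicity and absolute regularity}, Israel J. Math. 55 (1986).
\bibitem[Bo1]{Bo1} R. Bowen, \emph{Bernoulli equilibrium states for Axiom A diffeomorphisms}, Math. Systems Theory 8 (1974/75).
\bibitem[Bo2]{Bo2} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974/75).
\bibitem[Br]{Br} R. Bradley, \emph{Basic properties of strong mixing conditions. A survey and some open questions}, Probab. Surv. 2 (2005).
\bibitem[BK]{BK} M. Brin, A. Katok, \emph{On local entropy}, Lecture Notes in Math. 1007, Springer, 1983.
\bibitem[BL]{BL} H. Bruin, R. Leplaideur, \emph{Renormalization, thermodynamic formalism and quasi-crystals in subshifts}, Comm. Math. Phys. 321 (2013).
\bibitem[Bu]{Bu} J. Buzzi, \emph{Maximal entropy measures for piecewise affine surface homeomorphisms}, Ergodic Theory Dynam. Systems 29 (2009).
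\bibitem[BCS]{BCS} J. Buzzi, S. Crovisier, O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. 195 (2022).
\bibitem[CZ]{CZ} A. Calder\'on, A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961).
\bibitem[CT]{CT} V. Climenhaga, D. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016).
\bibitem[Da]{Da} Y. Daon, \emph{Bernoullicity of equilibrium measures on countable Markov shifts}, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem[DF]{DF} D. Dragi\v{c}evi\'c, G. Froyland, \emph{H\"older continuity of Oseledets splittings for semi-invertible operator cocycles}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem[FO]{FO} N. Friedman, D. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. 5 (1970).
\bibitem[IP]{IP} R. Israel, R. Phelps, \emph{Some convexity questions arising in statistical mechanics}, Math. Scand. 54 (1984).
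\bibitem[K]{K} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).
\bibitem[L1]{L1} F. Ledrappier, \emph{Sur la condition de Bernoulli faible et ses applications}, Lecture Notes in Math. 532, Springer, 1976.
\bibitem[L2]{L2} F. Ledrappier, \emph{Propri\'et\'es ergodiques des mesures de Sina\"{\i}}, Publ. Math. IH\'ES 59 (1984).
\bibitem[LM]{LM} Y. Lima, C. Matheus, \emph{Symbolic dynamics for non-uniformly hyperbolic surface maps with discontinuities}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem[LY]{LY} C. Luo, D. Yang, \emph{Strong positive recurrence for potential and exponential mixing of equilibrium states of surface diffeomorphisms}, arXiv:2602.04275.
\bibitem[Mo]{Mo} C. Moore, \emph{Generalized shifts: unpredictability and undecidability in dynamical systems}, Nonlinearity 4 (1991).
\bibitem[O]{O} D. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale Univ. Press, 1974.
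\bibitem[P]{P} Ya. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977).
\bibitem[S1]{S1} O. Sarig, \emph{Bernoulli equilibrium states for surface diffeomorphisms}, J. Mod. Dyn. 5 (2011); arXiv:1107.3711.
\bibitem[S2]{S2} O. Sarig, \emph{Symbolic dynamics for surface diffeomorphisms with positive entropy}, J. Amer. Math. Soc. 26 (2013).
\end{thebibliography}

\end{document}
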